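# Devil's-Staircase Plateaus of Spin-Orbit-Coupled Lattice Bosons beyond Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the commensurate plateaus predicted by mean-field theory for spin-orbit-coupled lattice bosons exist in the quantum many-body problem. We treat the pseudo-spin-1/2 Bose-Hubbard model in $d\ge2$ dimensions at large but finite filling $\rho$, with either weak interactions or weak Rabi coupling. A rational stripe wave vector with denominator $N\ge3$ is locked on a ball of spin-orbit momenta, whose radius is proportional to $(U\rho/t)^{(N-1)/2}$ or $(\Omega/t)^{N/2}$, respectively. Throughout this ball, all ground states and all low-temperature Gibbs states have density Bragg peaks exactly at that wave vector, uniformly in the volume. Arbitrarily many steps can be made to coexist. The proof uses no variational ansatz, spectral gap or reflection positivity. Phase coherence is established on lengths that grow with $\rho$, but not at infinite distance.

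*Introduction:* Does the crystal inside a supersolid keep its period when the atoms fluctuate? Supersolidity was first discussed for solid helium [1], and is now studied in quantum gases, where the crystal grows out of a superfluid. With Raman-induced spin-orbit coupling (SOC) [2], bosons condense at two band minima, and the two condensates interfere to form stripes [3,4].

In an optical lattice, umklapp scattering locks the stripe wave vector to rational values [5]. Yamamoto, Bannai, Furukawa and Sá de Melo found that the locked phases form a Devil's staircase as the SOC momentum is varied [6]. Related $Z_n$ supersolids were studied in Ref. [7]. These results come from minimizing the Gross-Pitaevskii (GP) energy, and in Ref. [6] the minimization is done numerically at zero temperature within a family of stripe states. They leave open whether the Hamiltonian itself has plateaus. An arbitrarily small density of domain walls would shift the Bragg peak, so even an accurate energy per site cannot settle this question.

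The standard rigorous methods do not apply. Quantum Pirogov-Sinai theory [8] and the quantum Peierls condition of Yin and Lucas [9] start from classical models with discrete variables, whereas the stripe carries a soft U(1) phase. The semiclassical method of Biskup, Chayes and Starr [10] requires reflection positivity.

Here, we first show that domain walls cost a positive GP energy on each plateau. We then remove walls from the exact quantum state by measuring only the sites near them. The quantum cost of this operation is proportional to the size of the wall, and is too small to offset the gain.

*Hamiltonian:* We set $\hbar$, $k_B$ and the lattice spacing to one. On a periodic lattice of $L^d$ sites, with unit vectors $e_j$, we consider

$$
\begin{aligned}
\hat H={}&-t\sum_{r,j}\big(\hat b^\dagger_{r+e_j}e^{ik_j\sigma_z}\hat b_r+{\rm H.c.}\big)-\sum_r\hat b_r^\dagger\Big(\mu+\frac\Omega2\sigma_x\Big)\hat b_r\\
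&+\sum_r\Big[\frac U2\sum_s\hat n_{rs}(\hat n_{rs}-1)+U'\hat n_{r\uparrow}\hat n_{r\downarrow}\Big].
\end{aligned}\tag{1}
$$

Here $\hat b_r=(\hat b_{r\uparrow},\hat b_{r\downarrow})^T$, $k$ is the SOC momentum, $t,\Omega>0$, and $0\le U'<U$. Up to a change of spin basis, this is the model of Ref. [6] with zero detuning and equal intraspin repulsions.

We define $\vartheta\in[0,\pi/2)$, $\gamma_j>0$ and $q_j$ by

$$
\gamma_je^{iq_j}=\cos k_j+i\cos\vartheta\sin k_j,\qquad \Omega=4t\sin\vartheta\sum_j\frac{\sin^2k_j}{\gamma_j}.\tag{2}
$$

The last expression increases with $\vartheta$, so the solution is unique when it exists. As seen below, the band minima are then at $\pm q$, with energy $E_0=-2t\sum_j\gamma_j-\frac12\Omega\sin\vartheta$.

At fixed $\Omega$, the map $k\mapsto q$ is locally invertible. Indeed, $\partial q_j/\partial k_j>0$ at fixed $\vartheta$, while $\partial q_j/\partial\vartheta$ and $\partial\vartheta/\partial k_j$ are both nonpositive multiples of $\sin2k_j$. The Jacobian is thus a positive diagonal matrix plus a rank-one matrix with nonnegative diagonal, and its determinant is positive.

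For a real parameter $\rho\ge3$ and temperature $T\ge0$, we put

$$
g=\frac{\rho(U+U')}{4t},\qquad\lambda=\frac{U-U'}{U+U'},\qquad\Theta=\frac{1+(T/t)\ln\rho}{\rho}.
$$

We choose $\mu=E_0+2tg\nu_0-2U-U'$ with $\nu_0=1+\frac12\sin^2\vartheta$, which makes the filling close to $\rho$. The parameter $\Theta$ measures the strength of fluctuations. With $\hat n_r=\hat n_{r\uparrow}+\hat n_{r\downarrow}$, the structure factor is

$$
S(p)=(\rho L^d)^{-2}\Big\langle\Big|\sum_re^{-ip\cdot r}\hat n_r\Big|^2\Big\rangle .
$$

Fix $\lambda$ and a wave vector $Q=2\bar q=2\pi m/N$, where $m\in\mathbb Z^d$, $\gcd(m_1,\dots,m_d,N)=1$ and $N\ge3$. We consider two regimes, each with a small parameter $\epsilon$ and an umklapp scale $v$.

- **(I) Weak interactions.** We fix $\Omega$ and a point $k_0$ with $q(k_0)=\bar q$ in the stripe region $\tan^2\vartheta<2\lambda$. Then $\epsilon=g$ and $v=g^{N-1}$.
- **(II) Weak Rabi coupling.** We fix any $g>0$ outside a discrete set that depends on $Q$ and $\lambda$. Then $k_0=\bar q$, $\epsilon=\Omega/t$ and $v=(\Omega/t)^N$.

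**Theorem.** *Let $d\ge2$ and let $\epsilon$ be sufficiently small. There is a ball of SOC momenta, centered within $O(\epsilon)$ of $k_0$ and of radius $c\sqrt v$ with $c>0$ independent of $\epsilon$, that has the following property. There are constants $\Theta_0,L_0,C>0$ such that, for all $k$ in the ball, $\Theta\le\Theta_0$, and multiples $L\ge L_0$ of $2N$, the Gibbs state of Eq. (1) satisfies*

$$
\sum_p|S(p)-S_{\rm GP}(p)|\le C\sqrt\Theta.\tag{3}
$$

*At $T=0$ this holds for every ground state. The GP structure factor $S_{\rm GP}$ vanishes unless $p$ is a multiple of $Q$, and*

$$
\sqrt{S_{\rm GP}(\pm Q)}=\begin{cases}\frac12\sin\vartheta+O(\epsilon)&\text{in (I)},\\[1mm] \Omega\big/\big[8t(g+\sum_j\sin^2\bar q_j)\big]+O(\epsilon^2)&\text{in (II)}.\end{cases}\tag{4}
$$

The constants $\Theta_0,L_0,C$ depend on $\epsilon$, but not on $k$, $\rho$, $T$ or $L$. The next five sections give the proof.

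*Multiple Condensates:* Let $|\psi\rangle$ be the coherent state with $\hat b_r|\psi\rangle=\sqrt\rho\,\psi_r|\psi\rangle$. Measuring all sites in this basis produces a random field $\psi$, and $\mathbb E$ denotes the average over its (Husimi) distribution. Antinormal ordering of Eq. (1) only shifts $\mu$ by $2U+U'$ and adds a constant. Every state of finite energy therefore obeys the exact relation

$$
\langle\hat H\rangle=\rho t\,\mathbb E\,\mathcal E(\psi)+{\rm const},\tag{5}
$$

where $\mathcal E$ is the GP energy.

We write $\psi_r=A_r\chi_++B_r\chi_-$ and $z_r=(A_r,B_r)$, with $\chi_+=(\cos\frac\vartheta2,\sin\frac\vartheta2)$ and $\chi_-=(\sin\frac\vartheta2,\cos\frac\vartheta2)$. The density is $\nu=|\psi|^2=|A|^2+|B|^2+2\sin\vartheta\,{\rm Re}(A\bar B)$, and

$$
\begin{gathered}
\mathcal E=K+g\sum_rP(z_r),\qquad K=\sum_{r,j}(z_{r+e_j}-X_jz_r)^\dagger G_j(z_{r+e_j}-X_jz_r),\\
P=\nu^2-2\nu_0\nu+\nu_0+\lambda\cos^2\vartheta\,(|A|^2-|B|^2)^2 .
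\end{gathered}\tag{6}
$$

Here $X_j={\rm diag}(e^{iq_j},e^{-iq_j})$, and $G_j$ is the positive definite matrix with diagonal entries $\gamma_j$ and upper off-diagonal entry $\gamma_j\sin\vartheta\cos q_j\,e^{iq_j}$. To verify Eq. (6), note that the hopping matrix in the basis $\chi_\pm$ is $G_jX_j$. The matrix $G_j+X_j^\dagger G_jX_j$ has diagonal entries $2\gamma_j$ and off-diagonal entries $2\gamma_j\sin\vartheta\cos^2q_j$. By Eq. (2), the on-site terms left after completing the squares add up, with the Rabi term, to $E_0\nu$.

The average of $P$ over the relative phase of $A$ and $B$ is

$$
\bar P=\nu_0(|A|^2+|B|^2-1)^2+\big(\lambda\cos^2\vartheta-\tfrac12\sin^2\vartheta\big)(|A|^2-|B|^2)^2 .
$$

In both regimes, $\bar P$ has a nondegenerate minimum on the torus $\mathbb T=\{|A|=|B|=2^{-1/2}\}$.

We use $\kappa=q(k)-\bar q$ as a coordinate for $k$, and take $|\kappa|\le C_0\epsilon$ with $C_0$ fixed later. Let $R_j$ be $X_j$ at $\kappa=0$, and let $R^r=\prod_jR_j^{r_j}$, which has period $2N$. Dots denote the real inner product on $\mathbb C^2$. Until Proposition 1, constants $c,C>0$ are independent of $\epsilon$, and error terms in $u$ below hold together with their derivatives.

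Let $\mathcal C=\{0,\dots,2N-1\}^d$ be a cell, with faces $\mathcal F_j=\{r\in\mathcal C:r_j=0\}$. Let $K_{\mathcal C}$ contain the bonds that start in $\mathcal C$, and let $\|\eta\|^2$ be the sum of $|\eta_r|^2$ over the endpoints of these bonds. At $\kappa=0$, $K_{\mathcal C}$ vanishes only on the fields $R^ru$ with $u\in\mathbb C^2$. Hence, for small $\epsilon$,

$$
K_{\mathcal C}(\eta)\ge c_0\|\eta\|^2\quad\text{if}\quad\sum_{r\in\mathcal C}R^{-r}\eta_r=0 .\tag{7}
$$

Let $\mathcal U\subset\mathbb C^2$ be a large ball in (I), and a thin tube around $\mathbb T$ in (II). For $\zeta$ in a neighborhood of $\mathcal U$ and all $\eta\in\mathbb C^2$,

$$
g\big[P(\zeta+\eta)-P(\zeta)-\nabla P(\zeta)\cdot\eta\big]\ge-\tfrac14c_0|\eta|^2 .\tag{8}
$$

To see this, note that the bracket is at least $c|\eta|^4-C|\eta|^2$, which suffices in (I). In (II), it is also nonnegative when $\Omega=0$ and $\zeta\in\mathbb T$. Moving away from this case changes it by a small multiple of $|\eta|^2+|\eta|^4$, which a convex combination of the two bounds absorbs.

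Now consider $2N$-periodic fields $\zeta_r=R^ru+\xi_r$ with $\sum_{\mathcal C}R^{-r}\xi_r=0$. The components of $u=(A,B)$ are the two fundamental condensates, and $\xi$ contains the higher harmonics. When $\kappa=\epsilon=0$, the energy is stationary in $\xi$ at $\xi=0$, with positive Hessian by Eqs. (7) and (8). The implicit function theorem gives a stationary point $\xi(u)=O(\epsilon)$ for $u$ near $\mathcal U$, analytic in $u,\bar u$ and the parameters. We denote this field by $\zeta(u)$ and its energy per site by $F(u)$. Then

$$
\frac{\partial\mathcal E}{\partial z_r}\Big|_{\zeta(u)}=R^r\nabla F(u),\qquad F=g\bar P+O(\epsilon^2).\tag{9}
$$

The second relation uses $N\ge3$, since $P$ contains only the harmonics $0,\pm1,\pm2$ of $\arg(A\bar B)$.

By uniqueness, $\zeta$ respects the symmetries of $\mathcal E$. These are global phase rotations, translations, which give $\zeta_{r+e_j}(u)=\zeta_r(R_ju)$, and the map $\mathcal I(A,B)=(\bar B,\bar A)$.

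*Commensurability and umklapp scattering:* Write $u=e^{i\alpha}(|A|e^{i\varphi},|B|e^{-i\varphi})$. By the symmetries, $F$ is independent of $\alpha$ and has period $\pi/N$ in $\varphi$. We next show that

$$
F=F_0(|A|,|B|)+v\big\{{\rm Re}[\beta(A\bar B)^N]+O(\epsilon)\big\},\qquad\beta\ne0\ \text{on }\mathbb T.\tag{10}
$$

In (I), the expansion of $F$ in $g$ is a sum of tree diagrams. The vertices come from $gP$, and each internal line carries minus the propagator of $K$ for the field $\xi$. A tree of order $g^l$ has at most $2l+2$ legs. Thus, $(A\bar B)^N$ first appears at order $g^{N-1}$, through trees with $N-1$ quartic vertices.

At $\kappa=0$, an internal line that cuts off $l+1$ legs $A$ and $l$ legs $\bar B$ has momentum $(2l+1)\bar q$, with $1\le l\le N-2$. This differs from $\pm\bar q$, because neither $lQ$ nor $(l+1)Q$ is a reciprocal lattice vector. In the spin basis, the propagator is then the inverse of a real positive definite $2\times2$ matrix with off-diagonal entries $-\Omega/2t$, so all its entries are positive. The entries of $\chi_\pm$ are positive too, and the vertex weights $1\pm\lambda$ are nonnegative. All trees therefore have the sign $(-1)^N$, and $\beta\ne0$. This is a diagrammatic form of the phase rule noticed in Ref. [6].

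In (II), each factor $A\bar B$ or $\bar AB$ in Eq. (6) comes with a factor $\sin\vartheta$. The $N$th harmonic thus starts at order $\Omega^N$, and its coefficient $\beta$ on $\mathbb T$ is analytic in $g\ge0$. The coefficient of $g^{N-1}$ in $\beta$ is the limit, as $\Omega\to0$, of the above tree sum divided by $(\Omega/t)^N$. This limit is nonzero, since a tree with spin $\uparrow$ on all lines already has magnitude at least $c\sin^N(\vartheta/2)$. Hence $\beta$ vanishes only on a discrete set of $g$, which is the set excluded in (II).

At fixed $\varphi$, $F$ has a unique minimum in $(|A|,|B|)$. The symmetry $\mathcal I$ forces $|A|=|B|$ there, and this modulus varies with $\varphi$ by $O(v/g)$. The minimum value is a constant plus $2^{-N}v|\beta|\cos(2N\varphi+{\rm const})+O(v\epsilon)$.

The minimizers of $F$ thus form $N$ circles, $\varphi=\varphi_*+\pi\ell/N$, on a torus $\mathbb T_*$ of constant $|A|=|B|$ within $O(\epsilon)$ of $\mathbb T$. With $a={\rm dist}(u,\mathbb T_*)$ and $s=|\sin N(\varphi-\varphi_*)|$, we have

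$$
F(u)-F_*\ge c(ga^2+vs^2)\quad\text{on }\mathcal U,\qquad F_*=\min F=O(\epsilon^2).\tag{11}
$$

We call the corresponding spinor fields the crystals $\Psi^{(1)},\dots,\Psi^{(N)}$. They are translates of one another up to a constant phase. Their densities depend only on $Q\cdot r$ modulo $2\pi$, and define $S_{\rm GP}$.

Equation (4) in (I) follows from the formula for $\nu$. In (II), to first order in $\Omega$, the density modulation $\delta\nu$ minimizes

$$
\sum_r\Big[\tfrac14\sum_j(\delta\nu_{r+e_j}-\delta\nu_r)^2+g\,\delta\nu_r^2-\frac\Omega{2t}\,\delta\nu_r\cos(Q\cdot r+2\varphi)\Big],
$$

which gives the second line of Eq. (4).

To locate the plateau, we introduce the bond forces $\Pi_{r,j}$ and the one-forms $\omega_j$,

$$
\Pi_{r,j}(u)=2G_j(\zeta_r-X_j\zeta_{r-e_j})=O(\epsilon),\qquad\omega_j=\sum_{r\in\mathcal F_j}\Pi_{r,j}\cdot d\zeta_r .
$$

On $\mathbb T_*$, the component $\omega_j(\partial_\alpha)$ vanishes. Indeed, at $\alpha=0$ the force $\Pi$ is even under $\mathcal I$, while $i\zeta$ is odd. Let $J_j$ be the average of $\omega_j(\partial_\varphi)$ over $\varphi$ on $\mathbb T_*$. Analyticity gives

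$$
J=-\mathsf M\kappa+\epsilon J_1+O(\epsilon^2),
$$

also after differentiation in $\kappa/\epsilon$. The matrix $\mathsf M$ and the vector $J_1$ do not depend on $C_0$.

The matrix $\mathsf M$ is invertible. At $\epsilon=0$ and small $\kappa$, the derivative of $K_{\mathcal C}$ along $\xi$ vanishes: in (I) by stationarity, and in (II) because $\xi=0$. Therefore

$$
2K_{\mathcal C}(\zeta)=\sum_{r\in\mathcal C,\,j}\Pi_{r,j}\cdot(1-X_jR_j^{-1})R^ru .
$$

The $\varphi$ average of the right side is $-2N\kappa\cdot J+O(|\kappa|^3)$. The left side is at least $c|\kappa|^2$, since the cell average of $R^{-r}(\zeta_r-X_j\zeta_{r-e_j})$ equals $(1-X_jR_j^{-1})u$. Thus $\kappa\cdot\mathsf M\kappa\ge c|\kappa|^2$.

Choosing $C_0=|\mathsf M^{-1}J_1|+2$, we find a zero $\kappa_c$ of $J$, with $|J|\le C|\kappa-\kappa_c|$. Since $\sqrt v\le\epsilon$, for any fixed small $c_1>0$ there is a ball of radius $c\sqrt v$ on which

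$$
|J|\le c_1\sqrt v .\tag{12}
$$

This is the ball of the theorem.

*Energy of domain walls:* We now compare the crystals with arbitrary fields, including those with walls and vortices. An *assignment* is a choice of a phase $\alpha_r$ and a label $\ell_r\in\{1,\dots,N\}$ at each site. We put $\delta_r=|\psi_r-e^{i\alpha_r}\Psi_r^{(\ell_r)}|$ and

$$
D_r=\sum_{r'\in\{r,r+e_1,\dots,r+e_d\}}(\delta_{r'}^2+\delta_{r'}^4)+\sum_j\Big(\mathbf 1[\ell_r\ne\ell_{r+e_j}]+|e^{i\alpha_r}-e^{i\alpha_{r+e_j}}|^2\Big).
$$

Unless stated otherwise, the assignment minimizes each $\delta_r$, with a fixed rule for ties. Lattice distances are taken in the maximum norm.

**Proposition 1.** *For $k$ in the ball, $\mathcal E-L^dF_*=\sum_rh_r$, where $h_r$ depends only on sites within distance $4N$ of $r$, and*

$$
cD_r\le h_r\le C\sum_{|r'-r|\le4N}D_{r'}.\tag{13}
$$

*The upper bound holds for every assignment. The constants depend on $\epsilon$, but not on $k$ or $L$.*

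This is a Peierls condition [11] modulo the U(1) phase. To prove it, we add telescoping terms to the cell energy, as in a calibration argument in the calculus of variations.

We multiply $\xi$ and $\Pi$ by a smooth function of $|A|,|B|$ that equals one on $\mathcal U$ and vanishes slightly outside it. Then $\zeta$, $\Pi$ and $\omega_j$ are defined on all of $\mathbb C^2$, and $u\mapsto\zeta_r(u)$ is a diffeomorphism close to $R^r$.

Since $2s^2$ has mean one, $\omega_j(\partial_\varphi)-2J_js^2$ has a periodic primitive on $\mathbb T_*$. We extend this primitive affinely in $|A|,|B|$, with slopes equal to the radial components of $\omega_j$, and cut it off. The result is a function $\Phi_j=O(\epsilon)$ with $\omega_j-d\Phi_j=2J_js^2d\varphi$ on $\mathbb T_*$. Hence, everywhere,

$$
|\omega_j-d\Phi_j|\le C(\epsilon a+|J|s).\tag{14}
$$

For an arbitrary field $z$, set $u=|\mathcal C|^{-1}\sum_{\mathcal C}R^{-r}z_r$ and $\eta=z-\zeta(u)$, so that Eq. (7) applies to $\eta$. We define

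$$
\begin{gathered}
E_{\mathcal C}=K_{\mathcal C}(z)+g\sum_{\mathcal C}P(z_r),\qquad
\mathcal L=\sum_j\sum_{r\in\mathcal F_j}\Pi_{r,j}(u)\cdot(\eta_{r+2Ne_j}-\eta_r),\\
E'=E_{\mathcal C}-|\mathcal C|F_*-\mathcal L .
\end{gathered}
$$

We claim that

$$
E'\ge\tfrac14c_0\|\eta\|^2+c(ga^2+vs^2).\tag{15}
$$

For $u\in\mathcal U$, expand $E_{\mathcal C}$ around $\zeta(u)$. The bulk linear term vanishes by Eq. (9) and the definition of $u$, and the boundary linear term is $\mathcal L$. Equations (7), (8) and (11) then give Eq. (15).

For $u\notin\mathcal U$, we have $a\ge c$, $\mathcal L=O(\epsilon)\|\eta\|$, and $K_{\mathcal C}(z)\ge\frac12c_0\|\eta\|^2-C\epsilon^2(1+a^2)$. Since $\epsilon^2\ll g$ and $v\ll g$, it is enough to show that

$$
g\sum_{\mathcal C}P(z_r)\ge cga^2-\tfrac18c_0\|\eta\|^2 .
$$

In (I), this follows from the quartic growth of $P$ when the ball $\mathcal U$ is large, because the cell average of $|z_r|^2$ is at least $|u|^2$. In (II), it follows from $P(z)\ge c'\,{\rm dist}(z,\mathbb T)^2-C\epsilon$, with $c'$ chosen small, and ${\rm dist}(z_0,\mathbb T)\ge a-\|\eta\|-C\epsilon$.

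Next, with $c_2=c_0/16d$, we define

$$
\mathcal B_j=\sum_{r\in\mathcal F_j}\Pi_{r,j}(u)\cdot\eta_r+\Phi_j(u)-c_2\|\eta\|^2,\qquad
|\mathcal C|\,h_0=E_{\mathcal C}-|\mathcal C|F_*-\sum_j(\mathcal B_j^+-\mathcal B_j).
$$

Here $\mathcal B_j^+$, and likewise $u^j$ and $\eta^j$, are computed in the cell $\mathcal C+2Ne_j$. Let $h_r$ be the translate of $h_0$. The $\mathcal B$ terms telescope, so $\sum_rh_r=\mathcal E-L^dF_*$.

For $r\in\mathcal F_j$ we have $\eta_{r+2Ne_j}=\eta_r^j+\zeta_r(u^j)-\zeta_r(u)$. In particular, $|u^j-u|\le C(\|\eta\|+\|\eta^j\|)$. Taylor expansion in $u^j-u$ gives

$$
|\mathcal C|h_0=E'+\sum_j\Big[(\omega_j-d\Phi_j)(u^j-u)+c_2\big(\|\eta^j\|^2-\|\eta\|^2\big)+O(\epsilon)\big(\|\eta\|^2+\|\eta^j\|^2\big)\Big].
$$

By Eq. (14), the first term in the bracket is at least $-\frac12c_2(\|\eta\|^2+\|\eta^j\|^2)-C(\epsilon^2a^2+|J|^2s^2)$. With Eqs. (12) and (15), and $c_1$ small, we obtain $|\mathcal C|h_0\ge E'/2$.

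From now on, constants may depend on $\epsilon$. By Eq. (15), $E'$ controls the squared distance, on the cell, from $z$ to the crystals $e^{i\alpha}\Psi^{(\ell)}$. Its definition also gives $E'\ge c\sum_{\mathcal C}|z_r|^4-C(1+\|\eta\|)$. At each site, the $N$ circles $e^{i\alpha}\Psi_r^{(\ell)}$ are disjoint and nonzero. These facts give the lower bound in Eq. (13).

For the upper bound, $h_0$ is smooth, nonnegative, zero on the crystals, and grows at most quartically. It is therefore bounded by a multiple of the squared distance to the crystals plus its square. For any assignment, this is bounded by the sum in Eq. (13), which proves Proposition 1.

*Quantum and thermal fluctuations:* Consider the following operation on the equilibrium state. We measure sites one at a time in the coherent-state basis, choosing each site from the earlier outcomes, and stop with a measured set $\mathcal M$. We then move the unmeasured sites to distinct positions, rotate their phases, and fill the vacant positions with coherent states. These last steps may depend on the outcomes and on independent random numbers.

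Let $\psi\mapsto\psi'$ be the corresponding map of classical fields. Suppose that the sum of $|\psi'_r|^2$ over the vacant positions is at most $C\sum_{\mathcal M}(1+|\psi_r|^2)$. Then

$$
\mathbb E\big[\mathcal E(\psi)-\mathcal E(\psi')\big]\le C\Theta\ \mathbb E\sum_{r\in\mathcal M}(1+|\psi_r|^2).\tag{16}
$$

To prove this, note that measurements on different sites commute. The Husimi field of the new state is therefore $\psi'$ plus independent centered Gaussian noise, of variance $1/\rho$, on the refilled sites only. The noise raises the mean of $\mathcal E$ by at most $C(1+|\psi'_r|^2)/\rho$ per refilled site. At $T=0$, Eq. (16) follows from Eq. (5) and the variational principle.

At $T>0$, we also bound the loss of entropy $\mathcal S$. Suppose that one site of a state $\hat\sigma$ is measured. Let $W(\psi)$ be the outcome density with respect to $\rho^2d^4\psi/\pi^2$, and let $\hat\sigma_\psi$ be the conditional state of the other sites. Jensen's inequality for $-x\ln x$ gives [12]

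$$
\mathcal S(\hat\sigma)\le\mathbb E\big[-\ln W+\mathcal S(\hat\sigma_\psi)\big]\le\mathbb E\big[|\psi|^2+2\ln\rho+\mathcal S(\hat\sigma_\psi)\big].
$$

The second step compares $W$ with the normalized density $\rho^{-2}e^{-|\psi|^2}$. We iterate this bound over the measurements.

Moving and rotating sites is unitary, coherent states are pure, and $\mathcal S$ is concave. The operation thus lowers $\mathcal S$ by at most $\mathbb E\sum_{\mathcal M}(|\psi_r|^2+2\ln\rho)$. Since the Gibbs state minimizes $\langle\hat H\rangle-T\mathcal S$, Eq. (16) follows.

The right side of Eq. (16) contains only the measured sites. The zero-point and thermal fluctuations of all other sites are carried along intact.

As a first application, we measure all sites and take $\psi'=\Psi^{(1)}$. Since $|\psi_r|^2\le C(1+D_r)$, Eqs. (13) and (16) give, for small $\Theta$,

$$
\mathbb E\sum_rD_r\le C\Theta L^d.\tag{17}
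$$

This says that defects are rare. It still allows widely spaced walls that would unlock the wave vector, and we exclude them next.

*Quantum Devil's staircase:* The following result uses only Eqs. (13) and (16), and the fact that the crystals are translates of one another. It applies at any coupling for which these hold.

**Proposition 2.** *For small $\Theta$ and large $L$, there is a label $\ell_*$, depending on the field $\psi$, such that*

$$
\mathbb E\,\#\{r:\ell_r\ne\ell_*\}\le C\Theta L^d.\tag{18}
$$

We use the edge-isoperimetric inequality on tori and on boxes of bounded aspect ratio: a set occupying at most half of the vertices has at least $c|V|^{(d-1)/d}$ boundary edges, where $|V|$ is its size [13]. Applied to level sets, it shows that a function with at most $N+1$ values, which jumps on $n$ edges, is constant outside $Cn^{d/(d-1)}$ vertices.

**Blocks and clusters.** Cut the lattice into $M^d$ blocks with sides between $w$ and $2w$. A block $x$ is *bad* if $D(x)=\sum_{r\in x}D_r\ge\tau w^{d-1}$, and *good* otherwise. The constants $\tau$ and $w$ are chosen below.

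In a good block, one label occupies all but $C\tau^{d/(d-1)}w^d$ sites. We call this label $\tilde\ell(x)$, and put $\tilde\ell=0$ on bad blocks. For small $\tau$, good blocks that share a face have the same label, by isoperimetry in their union.

Link two bad blocks when their distance in the block lattice is at most 3. Let $\Gamma_x$ be the resulting cluster of $x$, with $\Gamma_x$ empty if $x$ is good.

**Exploration.** Fix $x$ and measure the sites needed to determine $D(x)$. If $x$ is good, re-prepare these sites at their measured values and stop. Otherwise, reveal $\Gamma_x$ by repeatedly examining all blocks within distance 3 of the part already found.

If $|\Gamma_x|\ge M^{d-1}$, add the $d$ closed coordinate lines of blocks through $x$, and continue adding bad blocks within distance 3. Call the final set $\Gamma$, and let $\Gamma^+$ be its 3-neighborhood, which is connected through faces. All bad blocks of $\Gamma^+$ lie in $\Gamma$. The lines contain at most $dM\le d|\Gamma_x|$ blocks, so

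$$
D(\Gamma)\ge\frac{\tau w^{d-1}|\Gamma|}{d+1}.\tag{19}
$$

Assign the difference of $\tilde\ell$ to each oriented edge of the block lattice that touches a bad block of $\Gamma$, and assign zero to all other edges. Inside $\Gamma^+$, these numbers are exactly the differences of $\tilde\ell$, so their sum around every plaquette vanishes.

Their sum around the torus also vanishes in each direction. If $|\Gamma_x|<M^{d-1}$, some coordinate line in that direction misses $\Gamma$. Otherwise, such a line lies inside $\Gamma$.

The numbers are therefore the differences of a function $f$ on blocks, with $f=\tilde\ell$ on $\Gamma^+$. This function changes only at bad blocks of $\Gamma$, takes values in $\{1,\dots,N\}$ elsewhere, and is determined by the measured data.

**Removal of the walls.** Let $y(r)$ be the distance from site $r$ to the blocks of $\Gamma$, and fix an integer $b$ with $10N\le b\le w/16$. Draw an integer $y_0\in[w/4,w/2]$ and an angle $\alpha_0$ uniformly at random. Averaging over a cut and over a reference phase are standard devices for maps into spheres [14].

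Let $O_\ell=\{r:y(r)>y_0,\ f(r)=\ell\}$. These sets are at least $w/4$ apart, since any path between two of them meets $\Gamma$. Define a field $\psi^\ell$ as follows. Outside $O_\ell$, it equals $e^{i\alpha_0}\Psi^{(\ell)}$. On $O_\ell$, it equals $\psi$ with the phase rotated so that

$$
\alpha_r\to\alpha_0+\theta_r[\alpha_r-\alpha_0],\qquad\theta_r=\min\Big\{1,\frac{y(r)-y_0-1}{b}\Big\},
$$

where $[\,\cdot\,]$ denotes reduction to $(-\pi,\pi]$.

Translate each $\psi^\ell$ by at most $2N$ sites, and rotate it by a constant phase, so that its background becomes $e^{i\alpha_0}\Psi^{(1)}$. Let $\psi'$ be the field that contains all the translated pieces $O_\ell$ on this common background. The pieces remain well separated, so

$$
\sum_rh_r(\psi')=\sum_\ell\sum_rh_r(\psi^\ell).
$$

Unmeasured sites are only moved and rotated, and the moduli on all other sites are either measured moduli or those of a crystal. Hence Eq. (16) applies.

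Compared with $\psi$, the terms $h_r$ with $r$ in $\Gamma$ have been removed, which gains at least $cD(\Gamma)$. New terms arise only in the shell $|y-y_0|\le2b$. This shell lies in good blocks adjacent to $\Gamma$, of which there are at most $3^d|\Gamma|$. We bound the new terms by Eq. (13), using the rotated assignment on $O_\ell$ and the assignment $(\alpha_0,\ell)$ outside it. There are three contributions.

1. The deviations $\delta_r$ and the label jumps inside $O_\ell$ are bounded by the old $D_r$.
2. On the surface $y=y_0+1$, each site with $\ell_r\ne f(r)$ costs at most a constant. The phases match exactly on this surface.
3. Consider a bond of $O_\ell$ whose old phases are an angle $\Delta\le\pi$ apart. The branch cut of $[\,\cdot\,]$ separates them with probability $\Delta/2\pi$. The mean new phase cost is thus at most $C(b^{-2}+\Delta)\le C(b^{-2}+b^2D_r)$.

A given site lies in the shell with probability at most $Cb/w$, and on the surface with probability at most $C/w$. The mean total cost is therefore at most

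$$
C|\Gamma|\,w^{d-1}\Big(\tau^{d/(d-1)}+\frac1b+\frac{b^3\tau}{w}\Big),\tag{20}
$$

where $C$ is independent of $\tau$, $b$ and $w$. We choose $\tau$ small, then $b$ large, and then $w$ large. By Eq. (19), the cost is then at most half of the gain.

With these choices fixed, $\sum_{\mathcal M}(1+|\psi_r|^2)\le C[1+D(\Gamma)]$. Indeed, at most $1+7^d|\Gamma|$ blocks were examined, and those outside $\Gamma$ are good. Taking $\Gamma$ empty when $x$ is good, Eq. (16) becomes

$$
c\,\mathbb ED(\Gamma)\le C\Theta\,[1+\mathbb ED(\Gamma)].
$$

For small $\Theta$, we conclude that

$$
\mathbb E|\Gamma_x|\le C\Theta\quad\text{for every block }x.\tag{21}
$$

**Long-range order.** Suppose first that all clusters have fewer than $M^{d-1}$ blocks. Each cluster $\Gamma$ then has a function $f_\Gamma$ as above, and $\tilde\ell-\sum_\Gamma f_\Gamma$ is constant. By isoperimetry, $f_\Gamma$ is constant outside $C|\Gamma|^{d/(d-1)}$ blocks. Thus $\tilde\ell$ equals a single nonzero label $\ell_*$ outside at most

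$$
C\sum_\Gamma|\Gamma|^{d/(d-1)}\le C\sum_\Gamma|\Gamma|^2=C\sum_x|\Gamma_x|
$$

blocks. (If the constant value of $\tilde\ell$ is zero, this bound already counts all blocks.) The inequality is where $d\ge2$ is essential.

If some cluster has at least $M^{d-1}$ blocks, the same bound holds trivially, since $|\Gamma|^{d/(d-1)}\ge M^d$. Finally, a good block contains at most $CD(x)$ sites with $\ell_r\ne\tilde\ell(x)$, because any such site forces $D(x)\ge1$. Equations (17) and (21) now prove Proposition 2.

To finish the proof of the theorem, let $\nu_r^*=|\Psi_r^{(\ell_*)}|^2$. Equations (17) and (18) give

$$
\mathbb E\,L^{-d}\sum_r(\nu_r-\nu_r^*)^2\le C\Theta .
$$

The squared Fourier coefficients of $\nu^*$ equal $S_{\rm GP}$ for every value of $\ell_*$. The antinormal symbols of $\hat n_r$ and $\hat n_r^2$ are $\rho\nu_r-2$ and $\rho^2\nu_r^2+O(1+\rho\nu_r)$. Hence $S(p)$ differs from the mean squared Fourier coefficient of $\nu$ by terms whose absolute sum over $p$ is $O(1/\rho)$. Parseval's identity and the Cauchy-Schwarz inequality then yield Eq. (3). ∎

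For any finite list of admissible wave vectors, we may choose $\epsilon$ small enough for all of them, and then $\rho$ large enough. All the corresponding steps then appear as $k$ is varied at the same $g$, $\lambda$, $\Omega$ and $\rho$. In regime (II), every rational $Q$ with $N\ge3$ is admissible, provided that $g$ avoids a countable set.

*Experimental Detection:* The SOC momentum can be varied by rotating the Raman beams with respect to the lattice [6]. Across a plateau, the band minima move by an amount of order $\sqrt v$. Equation (3) shows that the Bragg peak of the density stays exactly at $Q$, however large the sample is. This holds up to temperatures of order $\Theta_0\rho t/\ln\rho$, even in two dimensions.

Time-of-flight images probe the accompanying phase coherence. By Eqs. (17) and (18), $\psi_r$ differs from $e^{i\alpha_r}\Psi_r^{(\ell_*)}$ by $O(\sqrt\Theta)$ in mean square, averaged over sites, and neighboring phases differ by the same order. Summing the phase differences along a path gives

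$$
\frac1{\rho L^d}\sum_r\langle\hat b^\dagger_{r+r'}\hat b_r\rangle=\frac1{L^d}\sum_r\Psi^{(1)\dagger}_{r+r'}\Psi^{(1)}_r+O\big((1+|r'|)\sqrt\Theta\big).
$$

The locked crystal is thus phase coherent over lengths of order $\Theta^{-1/2}$, which is $\sqrt\rho$ at $T=0$. No relation between the filling and $N$ is required.

*Conclusions:* We have shown that umklapp locking of spin-orbit stripes is a property of the Bose-Hubbard Hamiltonian in two and higher dimensions. The result extends the mean-field plateaus of Ref. [6] to exact ground states and to positive temperature, in the thermodynamic limit. It also gives a lower bound on the size of each step.

Three questions remain open here. We have not proved off-diagonal long-range order at infinite distance. At a fixed filling we obtain finitely many steps, so we make no claim about the completeness or Hausdorff dimension of the quantum staircase. Lastly, the thresholds on $\epsilon$ and $\rho$ are not numerical, and we do not claim that they cover the parameters plotted in Ref. [6]. For those parameters, Proposition 2 reduces the many-body question to the classical inequality (13).
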